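\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Greedy}{\mathsf{Greedy}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title[Local search for sparse tensor PCA without logarithmic losses]{Local-Search Methods for Sparse Tensor PCA\\ without Logarithmic Losses}
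\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lovig, Sheehan, Tsirkas and Zadik gave local-search methods that reach the computational threshold of sparse tensor PCA up to polylogarithmic factors, except for denser Rademacher signals of even order. We remove both the exception and the logarithmic losses. For every order $r\ge2$, every polynomial sparsity and both priors, single-coordinate local search recovers the signal exactly at a constant multiple of the best known polynomial-time threshold. For binary signals, and for Rademacher signals of odd order, plain randomized greedy suffices, with no norm constraint and no random thresholds, as those authors conjectured. For even order, plain randomized greedy works from a uniformly random start at the cost of one logarithm, and independent random thresholds remove that cost. The proofs compare the trajectory with the trajectory on pure noise.
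\end{abstract}

\maketitle

\section{Introduction}

For many estimation problems we have a precise conjecture about the signal strength at which polynomial-time recovery becomes possible. The algorithms that attain it are usually spectral methods or low-degree polynomials. Local methods, which change one coordinate at a time according to the likelihood, are simpler to run and harder to analyze, because every step reuses the same noise. We determine how much they lose in sparse tensor PCA: at most a constant factor.

\subsection{Sparse Tensor PCA: definition and literature}

\textbf{Model.} Fix $r\ge2$ and let $n^{\Omega(1)}=k\le n$. We observe
\begin{equation}\label{eq:model}
Y=\lambda k^{-r/2}\theta^{\otimes r}+W,
\end{equation}
where $W$ has i.i.d.\ $\cN(0,1)$ entries. Under the \emph{binary} prior, $\theta$ is a uniform vector of $\{0,1\}^n$ with $k$ nonzero entries. Under the \emph{Rademacher} prior it is uniform on $\widehat\Theta_k=\{v\in\{-1,0,1\}^n:\|v\|_0=k\}$. The task is to output $\theta$, up to sign if $r$ is even, with probability $1-o(1)$ (w.h.p.).

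\textbf{Computational thresholds.} For the two priors define
\begin{equation}\label{eq:thresholds}
\begin{aligned}
k<\sqrt n:&\quad \lambda_*^{(B)}=\lambda_*^{(R)}=k^{r/2}\sqrt{\log(en/k^2)},\\
k\ge\sqrt n:&\quad \lambda_*^{(B)}=\max\Big\{\frac{n^{(r-1)/2}}{k^{r/2-1}},\sqrt{k\log n}\Big\},\qquad
\lambda_*^{(R)}=\max\big\{n^{r/4},\sqrt{k\log n}\big\}.
\end{aligned}
\end{equation}
Up to logarithms these are the conjectured computational thresholds \cite{LZ,Cd}, and we know of no polynomial-time estimator for $\lambda=o(\lambda_*)$. Low-degree lower bounds support the exact order for the binary prior with $\sqrt n\ll k\ll n$ \cite{FS}, and for the Rademacher prior with $k=n$ \cite{KWB,FS}. The term $\sqrt{k\log n}$ matters only when $k\ge n/\log n$. It is necessary for exact recovery, by Fano's inequality applied to the signals one sign flip or one swap away from a given one.

\textbf{Local methods.} Low-temperature Markov chains on the $k$-sparse vectors miss these thresholds by a polynomial factor \cite{CSZ}. Lovig, Sheehan, Tsirkas and Zadik \cite{LSTZ} instead run local search on $\{0,1\}^n$ or $\{-1,0,1\}^n$ with the objective
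\begin{equation}\label{eq:Ham}
H_{\beta,\gamma}(\sigma)=\ip{Y}{\sigma^{\otimes r}}-\gamma\|\sigma\|_0^\beta .
\end{equation}
Their guarantees hold at $\lambda_*\,\mathrm{poly}(\log n)$. When $k\ge\sqrt n$ they have further restrictions. The binary method needs a peeling stage and a norm constraint. The Rademacher method needs odd $r$, and it accepts a move only if the gain exceeds a random threshold. They conjecture that the constraint and the thresholds are unnecessary \cite[Section 3]{LSTZ}, and they leave even $r$ open \cite[Remark 1.1]{LSTZ}.

\subsection{Main Contribution}

We prove that \emph{for all $r\ge2$, all $k$ and both priors, local search on these cubes recovers $\theta$ w.h.p.\ once $\lambda\ge C\lambda_*$}, where $C$ depends only on $r$. In every regime the last stage is plain randomized greedy on $H_{1,\gamma}$.

\textbf{The sparser case $k<\sqrt n$, both priors.} The factor $\sqrt{\log n}$ of \cite{LSTZ} becomes $\sqrt{\log(en/k^2)}$. Enumerating larger seeds reaches every constant multiple of $\lambda_*$ in polynomial time (Theorem \ref{thm:sparse}).

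\textbf{The denser case, binary prior.} One run of randomized greedy from the all-ones vector finds $\theta$ in $O(n\log n)$ steps (Theorem \ref{thm:binary}). In \cite{LSTZ} the second stage alone takes $\Theta(nk^{(r+1)/2})$ steps.

\textbf{The denser case, Rademacher prior.} For odd $r$, the two-stage method of \cite{LSTZ} works with no random thresholds, at $\lambda\ge Cn^{r/4}$, in $O(n\log n)$ steps (Theorem \ref{thm:plain}). For even $r$ we run the first stage on a partial trace of $Y$, from a uniformly random start. With independent random thresholds this succeeds at $C\lambda_*^{(R)}$ (Theorem \ref{thm:even}). Without them it succeeds at $\omega(n^{r/4}\log n)$ (Theorem \ref{thm:plain}). We do not know whether the threshold-free version needs this logarithm.

\subsection{Further Comparison with Previous Work}

The closest later work is that of Das and Schramm \cite{DS1,DS2}. For $k=n$ and all $r\ge3$, they show that annealed Glauber dynamics with time averaging attains correlation $1-o(1)$ at $\lambda\ge Cn^{r/4}$. Their chain runs at positive temperature for at least $n^{2r}$ sweeps, and for even $r$ they take an eigenvector of the averaged second moment. Our results cover all sparsities and $r=2$, need nearly linearly many steps when $k\ge\sqrt n$, use no eigenvector, and include zero temperature. Their method has the advantage of accessing $Y$ only through the Hamiltonian. For denser Rademacher signals with $r\ge3$ we also use a partial trace, as do \cite{HSSS,ADGM,LSTZ}. For $r=2$ and $k=n$, weak recovery by Glauber dynamics is due to \cite{LMRRW}.

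Starting from the all-ones vector comes from planted clique \cite{FR,GJX}. Seed enumeration comes from \cite{DKWB,HSV,Cd}. For $r=2$ the rate in Theorem \ref{thm:sparse} is attained by non-local methods \cite{DM,Nov}; for tensors, \cite{Cd} has $\log n$ in place of our logarithm. For $k=n$ and $r\ge3$, non-local methods reach every constant multiple of $n^{r/4}$ \cite{KX,Li}, which we do not attempt.

Two of our tools are standard: Gaussian conditioning \cite{Bol}, and the likelihood ratio of adaptive queries, used for lower bounds in \cite{SER}. The new ingredients are the symmetry argument of Section \ref{sec:basin} and the bound on this likelihood ratio at zero temperature in Lemma \ref{lem:revisit}. We do not use the Gaussian cloning argument of \cite{LSTZ}. It represents the noise at all visits to a coordinate by one Gaussian variable, and since that noise changes with the state we were unable to justify this step.

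\subsection{Notation}

Let $S=\supp\theta$. For a state $\sigma$, write $\ell=\ip\sigma\theta$ and let $d$ be its Hamming distance to $\theta$. The vector $\sigma^{i\to a}$ is $\sigma$ with entry $i$ set to $a$. We write $\Phi$ for the standard Gaussian distribution function, $\psi=2\Phi-1$, and $\sign(0)=1$. Constants $c,C>0$ depend only on $r$ unless stated otherwise. For $k\le m\le n$ put
\[
\nu_m=\max\big\{m^{(r-1)/2}\sqrt{\log(en/m)},\ k^{(r-1)/2}\sqrt{\log n}\big\}.
\]
The oscillation of a tensor $T$ of order $r$ in coordinate $i$ is
\[
N_i(\sigma;T)=\max_{a,a'\in\{-1,0,1\}}\ip{T}{(\sigma^{i\to a})^{\otimes r}-(\sigma^{i\to a'})^{\otimes r}}.
\]
For $U\subseteq\supp\sigma$, let $\fS(U,\sigma)$ be the group of signed permutations that permute the vectors $\sigma_ie_i$, $i\in U$, and fix all other $e_i$. It acts on tensors, and it fixes every vector that agrees with $\sigma$ on $U$.

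\section{Main Results}

We use the randomized greedy algorithm of \cite{LSTZ}, written in continuous time. A run of duration $T$ makes a $\mathrm{Poisson}(nT)$ number of proposals.

\begin{algorithm}[ht]
\caption{$\Greedy(F,\cA,\sigma,T)$}\label{alg:greedy}
\begin{algorithmic}[1]
\REQUIRE objective $F$, alphabet $\cA$, start $\sigma\in\cA^n$, duration $T$
\STATE Give each coordinate an independent rate-one Poisson clock
\FOR{each ring in $[0,T]$, of coordinate $i$ say}
\STATE Draw $a$ uniformly from $\cA\setminus\{\sigma_i\}$
\STATE If $F(\sigma^{i\to a})>F(\sigma)$, set $\sigma\gets\sigma^{i\to a}$
\ENDFOR
\RETURN $\sigma$
\end{algorithmic}
\end{algorithm}

There is one exception: if $r=2$ and $\cA=\{-1,0,1\}$, then $a$ in line 3 is the better of the two alternatives. Below, $C_\gamma$ is a large constant, $C_\lambda$ is large given $C_\gamma$, and $t_1>0$ is a small constant. All three depend only on $r$.

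\subsection{Sparser signals, all tensor powers and both priors}

Let $s$ be an integer with $k^2/n\le s\le k/10$, and let $m=\lceil k^2/s\rceil$. Given a seed $\xi\in\widehat\Theta_s$, put $y_i=s^{-(r-1)/2}\ip{Y}{e_i\otimes\xi^{\otimes(r-1)}}$ for $i\notin\supp\xi$. Let $\sigma^\xi_i=\sign y_i$ for the $\lceil m/2\rceil$ indices with the largest $|y_i|$, and $\sigma^\xi_i=0$ elsewhere.

\begin{thm}\label{thm:sparse}
Fix $\theta\in\widehat\Theta_k$ and a seed with $\ip\xi\theta=s$. Let $\gamma=C_\gamma\nu_m$ and
\[
\lambda\ge C_\lambda\max\Big\{k^{r/2}s^{-(r-1)/2}\sqrt{\log(ens/k^2)},\ \sqrt{k\log n}\Big\}.
\]
Then $\Greedy(H_{1,\gamma},\{-1,0,1\},\sigma^\xi,6\log n)$ outputs $\theta$ w.h.p.
\end{thm}

One can try all seeds, of which there are at most $(2n)^s$, and keep the output in $\widehat\Theta_k$ with the largest $\ip Y{\sigma^{\otimes r}}$; see Lemma \ref{lem:MLE}. For $k<\sqrt n$, the choice $s=1$ gives the threshold $\lambda_*$, and a large constant $s$ gives any constant multiple of it.

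\subsection{Denser signals, all tensor powers, binary prior}

\begin{thm}\label{thm:binary}
Let $\theta$ be binary, $k\ge\sqrt n$, $\gamma=C_\gamma\nu_n$ and $\lambda\ge C_\lambda\lambda_*^{(B)}$. Then $\Greedy(H_{1,\gamma},\{0,1\},\mathbf 1,6\log n)$ outputs $\theta$ w.h.p.
\end{thm}

\subsection{Denser signals, all tensor powers, Rademacher prior}

Let $k\ge\sqrt n$, $\gamma=C_\gamma\nu_n$ and $\lambda=\tau n^{r/4}$. The first stage uses a tensor $X$ of order $p$ and a start $\sigma(0)\in\{-1,1\}^n$.
\begin{itemize}
\item For odd $r$, let $p=r$ and $X=Y$. The start is the homotopy initialization of \cite{ADGM,LSTZ}, namely $\sigma_i(0)=\sign\sum_{j_1,j_2,\dots}Y_{i,j_1,j_1,j_2,j_2,\dots}$.
\item For even $r$, let $p=2$ and $X_{ii'}=n^{-(r-2)/4}\sum_{j_1,j_2,\dots}Y_{i,i',j_1,j_1,j_2,j_2,\dots}$, so that $X=Y$ when $r=2$. The start is uniformly random.
\end{itemize}

\begin{algorithm}[ht]
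\caption{Two-stage randomized greedy}\label{alg:two}
\begin{algorithmic}[1]
\STATE $\sigma\gets\Greedy(\ip X{\cdot^{\otimes p}},\{-1,1\},\sigma(0),t_1)$
\RETURN $\Greedy(H_{1,\gamma},\{-1,0,1\},\sigma,6\log n)$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:plain}
Let $\theta$ be Rademacher and $k\ge\sqrt n$. If $r$ is odd and $\lambda\ge C_\lambda n^{r/4}$, then Algorithm \ref{alg:two} outputs $\theta$ w.h.p. If $r$ is even and $\lambda=\omega(n^{r/4}\log n)$, it outputs $\pm\theta$ w.h.p.
\end{thm}

\begin{algorithm}[ht]
\caption{Randomized greedy with independent thresholds, for even $r$}\label{alg:even}
\begin{algorithmic}[1]
\FOR{$\lceil\log n\rceil$ independent repetitions}
\STATE Run the first stage of Algorithm \ref{alg:two} for time $\lceil2\log n\rceil$, accepting a flip when its gain exceeds a fresh $\cN(0,4n\tau^2)$ variable
\STATE From the state $\sigma$ at each integer time, run $\Greedy(H_{1,\gamma},\{-1,0,1\},\sigma,6\log n)$
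\ENDFOR
\RETURN the output in $\widehat\Theta_k$ with the largest $\ip Y{\sigma^{\otimes r}}$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:even}
Let $\theta$ be Rademacher, $k\ge\sqrt n$, $r$ even and $\lambda\ge C_\lambda\lambda_*^{(R)}$. Then w.h.p.\ Algorithm \ref{alg:even} outputs $\pm\theta$, after $O(n\log^3n)$ steps.
\end{thm}

\begin{remark}
Theorems \ref{thm:binary} and \ref{thm:plain} also hold for the objective $H_{(r+1)/2,\gamma}$ of \cite{LSTZ}, for any $\gamma\ge C_\gamma\sqrt{\log n}$, if in addition $\lambda\ge C_\lambda\gamma n^{(r-1)/2}k^{1-r/2}$. The proofs are the same, with case (ii) of Proposition \ref{prop:basin} in place of case (i). This covers the unconstrained binary method and the threshold-free two-stage method simulated in \cite[Section 3]{LSTZ}, with our choice of constants and stage lengths.
\end{remark}

\section{Proof of Theorems \ref{thm:sparse} and \ref{thm:binary}}\label{sec:basin}

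We prove a more general statement, which also handles the last stage of Algorithms \ref{alg:two} and \ref{alg:even}. When $k\ll n$, a state can have large noise at far more than $k$ coordinates, so uniform bounds cannot protect the support of $\theta$. We use instead that the dynamics cannot distinguish a correct coordinate from one it has not yet examined.

\begin{definition}\label{def:hidden}
A random $\sigma$ with $\|\sigma\|_0\le m$ is an \emph{$(m,\eta,L)$-hidden start} if there are a random pool $\cP\subseteq\supp\sigma$, a decomposition $W=W'+W''$ and an event $\cE$ of probability $1-o(1)$ with two properties.
\begin{enumerate}
\item[(H1)] On $\cE$ we have $|\cP|\ge\eta m$, the set $\cG=\{i\in\cP:\sigma_i=\theta_i\}$ has at least $(\frac12+\eta)k$ elements, and $N_i(\sigma';W'')\le4\nu_m$ for all $i\in\cP$ and $\sigma'\in\{-1,0,1\}^n$.
\item[(H2)] The law of $(\theta,\sigma,\cP,W'',W')$, restricted to $\cE$, is at most $e^{Lk}\QQ$. Here $\QQ$ is a probability measure under which the conditional law of $W'$, given the other four variables, is $\fS(\cP,\sigma)$-invariant.
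\end{enumerate}
\end{definition}

\begin{prop}\label{prop:basin}
Fix $\eta\in(0,\frac12]$ and $L\ge0$, and let $C_\gamma$ and then $C_\lambda$ be large in terms of $r,\eta,L$. Let $\cA$ be $\{0,1\}$ or $\{-1,0,1\}$, with $\theta\in\cA^n$. Let $k\le m\le n$ and let $\sigma\in\cA^n$ be an $(m,\eta,L)$-hidden start. Assume either
\begin{enumerate}
\item[(i)] $\beta=1$, $\gamma=C_\gamma\nu_m$ and $\lambda k^{r/2-1}\ge C_\lambda\nu_m$; or
\item[(ii)] $\beta=\frac{r+1}2$, $m=n$, $\gamma\ge C_\gamma\sqrt{\log n}$ and $\lambda k^{r/2-1}\ge C_\lambda\gamma n^{(r-1)/2}$.
\end{enumerate}
Then $\Greedy(H_{\beta,\gamma},\cA,\sigma,6\log n)$ outputs $\theta$ w.h.p.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
The vector $\mathbf 1$ is an $(n,\frac12,0)$-hidden start, with $\cP=[n]$ and $W''=0$. Also $\lambda_*^{(B)}k^{r/2-1}=\nu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
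We have $y_i=b\theta_i+g_i$ with i.i.d.\ standard Gaussians $g_i$ and $b=\lambda k^{-r/2}s^{(r-1)/2}\ge C_\lambda\sqrt{\log(en/m)}$. By Chernoff bounds, w.h.p.\ at most $m/4$ indices outside $S$ have $|y_i|\ge b/2$, and at least $0.8k$ indices have $\theta_iy_i\ge b/2$. Since $m\ge10k$, all indices with $|y_i|\ge b/2$ are selected.

Take $\cP=\supp\sigma^\xi$ and $W''=\sum_{i\notin\supp\xi}g_i\,e_i\otimes(\xi/\sqrt s)^{\otimes(r-1)}$. For $i\in\cP$ we have $N_i(\sigma';W'')\le2|g_i|s^{(r-1)/2}$, which w.h.p.\ is at most $4\nu_m$ for all $i$. The tensor $W'$ is independent of $g$, and its law is invariant under signed permutations of $[n]\setminus\supp\xi$. So $\sigma^\xi$ is $(m,0.3,0)$-hidden. The hypothesis on $\lambda$ gives condition (i).
\end{proof}

\subsection{Proof of Proposition \ref{prop:basin}}

In this section constants may depend on $\eta$. Put $\varphi(j)=j\log(en/j)$ and $\vartheta(d)=(k+d)^{(r-1)/2}\sqrt{\log(en/\max\{d,1\})}$. We need one key lemma.

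\begin{lem}\label{lem:noise}
W.h.p., for all $\sigma\in\{-1,0,1\}^n$ and all nonempty $B\subseteq[n]$,
\begin{equation}\label{eq:noise}
\sum_{i\in B}N_i(\sigma;W)\le C\sqrt{|B|\,(k+d)^{r-1}\varphi(\max\{d,|B|\})}.
\end{equation}
On this event there is a constant $C_1$ such that:
\begin{enumerate}
\item[(a)] at most $d/100$ coordinates have $N_i(\sigma;W)\ge C_1\vartheta(d)$;
\item[(b)] if $k/10\le d\le4m$ and $\Gamma$ is large, at most $C\Gamma^{-2}m(d/m)^{0.9r}$ coordinates have $N_i(\sigma;W)\ge\Gamma\nu_m$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:basin}]
We work on $\cE$ and on the event of Lemma \ref{lem:noise}.

\textbf{Step 1. Most rings help.} Put $\Sigma=\lambda k^{-r/2}(\eta k/2)^{r-1}$, and consider a state with $\ell\ge\eta k$ and $d\le4m$. For $i\in S$, the value $\theta_i$ beats every other value by at least $\Sigma$ in the signal term $\lambda k^{-r/2}\ell^r$.

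Switching a coordinate between zero and nonzero changes the penalty by an amount in $[C_1\vartheta(d),\Sigma/2]$. In case (i) this holds because $\vartheta(d)\le C\nu_m$. In case (ii) the change lies between $\gamma\|\sigma\|_0^{(r-1)/2}$ and $r\gamma n^{(r-1)/2}$, and $\|\sigma\|_0\ge\max\{\eta k,d-k\}\ge\eta(k+d)/3$.

Hence $\theta_i$ is the unique best value of coordinate $i$ whenever $N_i(\sigma;W)<C_1\vartheta(d)$. Let $q\in\{\frac12,1\}$ be the probability that a given alternative is examined at a ring. By Lemma \ref{lem:noise}(a),
\begin{equation}\label{eq:rates}
d\to d-1\text{ at rate at least }(q-0.01)d,\qquad d\to d+1\text{ at rate at most }0.01d.
\end{equation}
Put $\rho=q-0.03$. Our convention for $r=2$ ensures $r\rho\ge1.41$ in all cases.

\textbf{Step 2. Contraction.} Let $T$ be the first time at which $d_t\le k/10$, or $d_t>4me^{-\rho t}$, or $\ell_t<\eta k$. Then $T\le3\log n$. Let $P=\sqrt k$. Before $T$ we have $(1\pm1/d)^P-1=\pm(1+o(1))P/d$. So by \eqref{eq:rates}, the process $(d_te^{\rho t})^P$ stopped at $T$ is a supermartingale. Since $d_0\le2m$, the second alternative has probability at most $2^{-P}$.

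\textbf{Step 3. The overlap does not collapse.} Suppose $\ell_T<\eta k$. As $\ell\ge2\#\{i\in S:\sigma_i=\theta_i\}-k$, at least $J=\lceil\eta k/2\rceil$ coordinates of $\cG$ have changed by time $T$. Let the first $J$ of them be $i_1,\dots,i_J$, with first changes at times $s_1<\dots<s_J$.

Fix a large $\Gamma$, and take $C_\lambda$ so large that $\Sigma/2\ge(\Gamma+8)\nu_m$. Put
\[
\cB(\sigma')=\{i\in\cP:N_i(\sigma';W')\ge(\Gamma+4)\nu_m\}.
\]
A correct coordinate of $S$ can change only if its oscillation under $W$ is at least $\Sigma/2$. So by (H1), Lemma \ref{lem:noise}(b) and $0.9r\rho>5/4$, for each $a\le J$ the following event occurs:
\[
E_a=\big\{i_a\in\cB(\sigma(s_a-))\ \text{ and }\ |\cB(\sigma(s_a-))|\le C\Gamma^{-2}me^{-5s_a/4}\big\}.
\]

We bound the probability of this under $\QQ$. Condition on $\theta,\sigma,\cP,W''$, and on the clocks and proposals, which are independent of these. By Chebyshev and Chernoff bounds, w.h.p.\ the clocks have two properties, which we assume. First, the sum of $e^{-s/4}$ over all ring times $s$ of coordinates in $S$ is at most $5k$. Second, whenever $\eta me^{-t}\ge k$, at least $\eta me^{-t}/2$ coordinates of $\cP$ have not rung by time $t$.

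Fix a list of $J$ rings $(s_a,i_a)$ of distinct coordinates of $\cG$. Define a modified run, which ignores the rings of unlisted coordinates of $\cG$ and the rings of $i_a$ before $s_a$. If the list is the true one, the two runs agree up to $s_J$. So it suffices to bound the events $E_a$ for the modified run, and to sum over lists.

Let $U_a$ be the set of pool coordinates with no ring used before $s_a$. This set is determined by the conditioning and the list. It contains $i_a$, at least $k/2$ coordinates of $\cG$, and every pool coordinate that has not rung. Therefore $|U_a|\ge\eta me^{-s_a}/2$.

Let $\pi\in\fS(U_a,\sigma)$. Every state examined before $s_a$ is fixed by $\pi$. So replacing $W'$ by $\pi W'$ changes neither the run before $s_a$ nor the events $E_1,\dots,E_{a-1}$, and it permutes $\cB(\sigma(s_a-))$ by $\pi$. Averaging over $\pi$ and using (H2),
\[
\QQ(E_1\cap\dots\cap E_a)\le C\Gamma^{-2}e^{-s_a/4}\,\QQ(E_1\cap\dots\cap E_{a-1}).
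\]
The sum over all lists is thus at most $(5C\Gamma^{-2}k)^J/J!$, which is at most $e^{-(L+1)k}$ for large $\Gamma$. By (H2), the third alternative of Step 2 has probability $o(1)$.

\textbf{Step 4. Absorption.} W.h.p., then, $d_T\le k/10$. While $d\le k/4$ we have $\ell\ge k-2d\ge\eta k$, so \eqref{eq:rates} holds. By gambler's ruin, $d$ exceeds $k/4$ with probability at most $e^{-ck}$. Until then $d_te^{\rho t}$ is a supermartingale, so w.h.p.\ $d=0$ at time $T+3\log n$. By \eqref{eq:rates} this state is absorbing.
\end{proof}

\subsection{Proof of the Key Lemma}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Fix $\sigma$, $B$ and values $a_i,a_i'$ for $i\in B$. The tensor $\Delta_i=(\sigma^{i\to a_i})^{\otimes r}-(\sigma^{i\to a_i'})^{\otimes r}$ is supported on tuples containing $i$, and $\|\Delta_i\|^2\le4r(k+d+1)^{r-1}$. Each tuple lies in at most $r$ of these supports. So $\ip W{\sum_{i\in B}\Delta_i}$ has variance at most $C|B|(k+d)^{r-1}$. There are at most $(2en/j)^j(9en/j)^j\le e^{5\varphi(j)}$ choices with $\max\{d,|B|\}=j$, and $\varphi(j)\ge\log n$. A union bound gives \eqref{eq:noise}.

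If exactly $j\ge1$ coordinates have $N_i\ge u$, then $ju^2\le C(k+d)^{r-1}\varphi(\max\{d,j\})$. When $j>d/100$ the right side is at most $100Cj\vartheta(d)^2$, which proves (a). In (b), part (a) gives $j\le d$, so $j\Gamma^2\nu_m^2\le Cd^r\log(en/d)$. Finally, $\log(en/d)\le C(m/d)^{0.1}\log(en/m)$.
\end{proof}

\section{Comparison with Pure Noise}

\subsection{Intuition}

On pure noise the trajectory is independent of $\theta$, so any vector computed from it is nearly orthogonal to $\theta$. With a signal, the trajectory learns about $\theta$ only through the queries it has made. While the overlap is small, these carry too little information for the noise to correlate with $\theta$ as strongly as the signal does.

\subsection{The change of measure}

\begin{lem}\label{lem:change}
Let $\xi_1,\dots,\xi_N$ be observed after some side information that has the same law under $\PP$ and $\QQ$. Suppose that, given the past, $\xi_j$ is $\cN(0,1)$ under $\QQ$ and $\cN(\delta_j,1)$ under $\PP$. Call $\cK_j=\sum_{l\le j}\delta_l^2$ the \emph{information}, and let $\mathcal L_j$ be the likelihood ratio. For a stopping time $J$, an event $E$ determined by time $J$, and $K>0$,
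\[
\PP(E,\ \cK_J\le K)\le e^{K/2}\QQ(E)^{1/2},\qquad\PP(\mathcal L_J>e^{2K},\ \cK_J\le K)\le e^{-K}.
\]
\end{lem}

\begin{proof}
We have $\mathcal L_j^2e^{-\cK_j}=\exp\sum_{l\le j}(2\delta_l\xi_l-2\delta_l^2)$, which is a $\QQ$-martingale of mean one. Hence $\EE_\QQ[\mathcal L_J^2;\cK_J\le K]\le e^K$. Apply the Cauchy--Schwarz and Markov inequalities.
\end{proof}

Suppose a procedure makes adaptive linear queries $\ip XA$ to $X=X_0+\Xi$, where $\Xi$ is standard Gaussian. Orthonormalizing the queries in order puts us in the setting of the lemma, with $\QQ$ the law for $X=\Xi$. The information is the squared norm of the projection of $X_0$ onto the span of the queries. Therefore
\begin{equation}\label{eq:dual}
\cK\le\|D\|^2\quad\text{for any }D\text{ such that }\ip DA=\ip{X_0}A\text{ for all queries }A\text{ that were made.}
\end{equation}
This is a pathwise inequality, so $D$ may depend on the entire run.

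\section{Proof of Theorem \ref{thm:plain}: The Trajectory of Randomized Greedy}\label{sec:plain}

Since $k\ge\sqrt n$, we have $\lambda_*^{(R)}\ge\lambda_*^{(B)}$. By Proposition \ref{prop:basin}, it suffices to show that the first stage outputs an $(n,\eta,2)$-hidden start with $\eta$ independent of $\tau$. We choose $b_0$ small, then $t_1\le b_0/100$ small, then $\tau$ large. The constants $c,C$ depend on none of these.

\subsection{Useful Definitions and a First Case}

Write $X=X_0+\Xi$, where $\Xi$ has i.i.d.\ standard Gaussian entries. For even $r$ we have $X_0=\tau\sqrt n\,\theta\theta^\top/k$.

For odd $r$, the tensors $B_i=n^{-(r-1)/4}e_i\otimes\mathrm{Id}^{\otimes(r-1)/2}$ are orthonormal. Let $\Pi$ be the projection onto their span; it commutes with signed permutations. Then $\sigma_i(0)=\sign y_i$, where
\[
y_i=\ip Y{B_i}=b\theta_i+g_i,\qquad b=\tau n^{1/4}/\sqrt k,
\]
and the $g_i$ are i.i.d.\ standard Gaussians. We have
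\begin{equation}\label{eq:trace}
\ip{\Pi W}{\sigma^{\otimes r}}=n^{-(r-1)/4}\ip g\sigma\|\sigma\|_0^{(r-1)/2},
\end{equation}
and the same for $\Pi X_0$ with $b\theta$ in place of $g$. So w.h.p.\ all oscillations of $\Pi W$ are $o(\nu_n)$, as are those of $\Pi X_0$ when $b\le1$. For even $r$, set $\Pi=0$ and $b=0$.

Let $U_t$ be the set of coordinates that have not rung in $[0,t]$.

\textbf{The case $b\ge b_0$.} Take $\cP=U_{t_1}$ and $W''=\Pi W$. W.h.p.\ $|\cP|\ge n/2$ and $|\cG|\ge(\Phi(b_0)-2t_1-o(1))k\ge(\frac12+\frac{b_0}4)k$. Given $\theta$, $W''$ and the clocks, the group $\fS(\cP,\sigma(0))$ preserves the law of $W'$ and does not change the first-stage trajectory. So $\sigma(t_1)$ is $(n,b_0/4,0)$-hidden.

From now on $b<b_0$. For even $r$, the signals $\pm\theta$ give the same $Y$, so we may condition on $\ip{\sigma(0)}\theta>0$. This multiplies probabilities by at most $3$.

For $\sigma\in\{-1,1\}^n$ put $x=\ell/k$ and
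\[
A_i=\frac{(\sigma^{i\to1})^{\otimes p}-(\sigma^{i\to-1})^{\otimes p}}{2n^{(p-1)/2}},\qquad Z_i=\ip\Xi{A_i},\qquad h_i=\ip X{A_i}=\theta_i\mu_i+Z_i.
\]
A ring of $i$ sets $\sigma_i=\sign h_i$. By the mean value theorem, $\mu_i=\mu(x')$ for some $|x'-x|\le2/k$, where
\[
\mu(x)=\Lambda x^{p-1},\qquad\Lambda=p\tau(k/\sqrt n)^{(p-2)/2}\ge\tau.
\]
Write $\bar\mu=\min\{\mu,1\}$. W.h.p.,
\begin{equation}\label{eq:start}
b/2\le x_0\le b_0,\qquad\mu(x)\ge\tau x\ \text{ for }x\ge x_0/2,\qquad kx_0\bar\mu(x_0)=\omega(\log n).
\end{equation}
For odd $r$ this follows from $x_0=\psi(b)+O(\sqrt{\log n/k})$, $kb^2\ge\sqrt n$ and $\Lambda b^{r-2}=r\tau^{r-1}$. For even $r$ it follows from the central limit theorem for $\sqrt kx_0$ and from $\tau=\omega(\log n)$. Applying \eqref{eq:noise} to $\Xi$ with $B=[n]$, we also have w.h.p.
\begin{equation}\label{eq:l1}
\sum_i|Z_i|\le Cn\quad\text{for all }\sigma\in\{-1,1\}^n.
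\end{equation}
Given $\theta$ and $W$, the drift of $x_t$ is
\[
\cD_t=\frac1k\sum_{i\in U_t}\theta_i\sign h_i+R_t-x_t,\qquad\text{where } R_t=\frac1k\sum_{i\notin U_t}\theta_i\sign h_i .
\]
We will show that, for a constant $c_1\le1/3$ and all $t\le t_1$,
\begin{equation}\label{eq:drift}
x_t\ge x_0/2\qquad\text{and}\qquad c_1\bar\mu(x_t)\le\cD_t\le2\bar\mu(x_t).
\end{equation}

\subsection{Key Lemmas}

Let $U_t^\pm=\{i\in U_t:\theta_i\sigma_i=\pm1\}$. Put $g_0=C_0\log n/k$ for a large constant $C_0$. Call a ring of a coordinate in $S$ \emph{short} if it comes within time $g_0$ of the previous ring of that coordinate.

\begin{lem}[Unvisited coordinates see Gaussian noise]\label{lem:fresh}
W.h.p., for each $t\le t_1$ there are $|a_t|\le C$ and $1\le\varsigma_t^2\le2p$ such that, for all real $u$,
\[
\#\{i\in V:\sigma_iZ_i\le u\}=|V|\,\Phi\big((u-a_t)/\varsigma_t\big)+O(\sqrt{|V|\log n}).
\]
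Here $V$ is any of $U_t^+$, $U_t^-$, the odd indices of $U_t$, or the even indices of $U_t$.
\end{lem}

\begin{lem}[Clocks]\label{lem:clocks}
W.h.p.\ the following hold for all $s<t\le t_1$ and all intervals $I\subseteq[0,t_1]$ with $|I|\ge g_0$.
\begin{enumerate}
\item[(a)] $|U_t^\pm|=\frac k2e^{-t}(1\pm x_0)+O(\sqrt{k\log n})$. At most $2k|I|$ rings of $S$ fall in $I$. In $[0,t_1]$ there are at most $n/10$ rings, $O(\log n)$ short rings, and at most $t_1^2k$ coordinates of $S$ that ring twice.
\item[(b)] $|x_t-x_s-\int_s^t\cD_u\,du|\le C\sqrt{(t-s)\log n/k}+C\log n/k$.
\item[(c)] For each parity, at least $cn|I|$ coordinates of that parity ring exactly once in $[0,t_1]$, do so in $I$, and have $\sigma_iZ_i<-2^p$ just before.
\end{enumerate}
\end{lem}

Suppose \eqref{eq:drift} holds on $[0,t)$. By \eqref{eq:start}, the error in (b) over $[s,s']$ is $o(x_0+(s'-s)\bar\mu(x_0))$. So for $s<s'\le t$ we have $x_{s'}-x_s\ge\frac12\int_s^{s'}\cD_u\,du-o(x_0)$. This has two consequences.
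\begin{enumerate}
\item[(R1)] $x_s\le2x_{s'}$ for all $s<s'\le t$.
\item[(R2)] For $y\ge x_0/2$, the times $s\le t$ with $x_s\in[y,2y]$ lie in an interval of length at most $Cy/\bar\mu(y)$.
\end{enumerate}

\begin{lem}[Visited coordinates contribute little]\label{lem:revisit}
W.h.p., at every ring time $t\le t_1$ such that \eqref{eq:drift} holds on $[0,t)$ and $\mu(x_t)<1$, we have $|R_t|\le C\sqrt{t_1}\,\mu(x_t)$.
\end{lem}

\subsection{Proving Theorem \ref{thm:plain}}

\begin{proof}
\textbf{Step 1. The drift bound.} The state changes only at rings, so we prove \eqref{eq:drift} by induction over time $0$ and the ring times. Its first part follows from (R1). By Lemmas \ref{lem:fresh} and \ref{lem:clocks}(a), the sum over $U_t$ in $\cD_t$ equals
\[
\frac{e^{-t}}2\Big[\psi\Big(\frac{a_t+\mu'}{\varsigma_t}\Big)-\psi\Big(\frac{a_t-\mu'}{\varsigma_t}\Big)\Big],\qquad\mu'=(1+o(1))\mu(x_t),
\]
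up to an error of $x_0+O(\sqrt{\log n/k})=x_0+o(\bar\mu(x_t))$. The displayed term lies in $[3c_1\bar\mu(x_t),\bar\mu(x_t)]$ for a constant $c_1$ that depends only on the bounds in Lemma \ref{lem:fresh}. This defines $c_1$.

It remains to check that $x_0+x_t+|R_t|\le c_1\bar\mu(x_t)$. If $\mu(x_t)\ge1$, the left side is at most $2b_0+6t_1$, because $S$ has at most $2t_1k$ rings. If $\mu(x_t)<1$, it is at most $(3/\tau+C\sqrt{t_1})\mu(x_t)$, by \eqref{eq:start} and Lemma \ref{lem:revisit}. Our choice of constants handles both cases.

\textbf{Step 2. The signal becomes strong by time $t_1^2$.} Let $\mu_*$ be a large constant depending on $t_1$, and define $y_*$ by $\mu(y_*/2)=\mu_*$. By (R2), $x_t$ reaches $y_*$ within time $C\sum_y(y/\mu(y)+y)$, where the sum is over $y=2^jx_0/2\le y_*$ with $j\ge0$. This is at most $C/\tau+Cy_*$ when $p\ge3$, and at most $C\log n/\tau+Cy_*$ when $p=2$. Since $\Lambda\ge\tau$, both are below $t_1^2$ under our hypotheses. By (R1), $\mu(x_t)\ge\mu_*$ on $[t_1^2,t_1]$.

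\textbf{Step 3. Property (H1).} Put $W'=W+\Pi X_0$ and $W''=-\Pi X_0$. Let $Z_i'=Z_i+b\theta_in^{-(r-1)/4}$, which is the field $h_i$ computed from $W'$ in place of $Y$. Let $F$ be the set of coordinates of $S$ that ever flip while $\sigma_iZ_i'\ge0$. Take $\cP=[n]\setminus F$, so that $|\cP|\ge n/2$.

At least $k/2$ coordinates of $S$ start correct. At most $2t_1^2k$ of them ring before time $t_1^2$. After that time, Lemma \ref{lem:fresh} shows that at most $t_1^2k$ coordinates of $U_t^+$ have $\sigma_ih_i<0$, if $\mu_*$ is large. So w.h.p.\ at most $t_1^2k$ more flip at their first ring.

By the same lemma, at least $ck$ coordinates of $U_t^-$ have $\sigma_iZ_i<-1$ at all times. So w.h.p.\ at least $ct_1k/2$ of them ring. Each becomes correct at that ring, without entering $F$. Discarding the coordinates that ring twice,
\[
|\cG|\ge k\big(\tfrac12+\tfrac12ct_1-4t_1^2\big)\ge\big(\tfrac12+\eta\big)k,\qquad\eta=ct_1/4.
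\]

\textbf{Step 4. Property (H2).} Define $\QQ$ as follows. Draw $\theta$ from the prior, a uniform subset $F\subseteq S$, and an independent standard Gaussian $W'$. Generate the start from $W'$ in place of $Y$. For time $t_1$, flip $i\in F$ at rate one, and flip $i\notin F$ at rate $\mathbf 1\{\sigma_iZ_i'<0\}$. Given $\theta$ and $F$, the law of $(W',\sigma(t_1))$ is invariant under all signed permutations of $[n]\setminus F$. So $\QQ$ has the required invariance.

We compare densities. The true law of $W'$ has density $\exp(b\ip\theta y-kb^2/2)$ with respect to its law under $\QQ$, and this is at most $e^k$ w.h.p. The choice of $F$ costs a factor $2^k$. Given $W'$ and the start, the density of a path is the product of the rates of its jumps, times $\exp(-\int\text{total rate})$. Every jump of a true path has rate one in the reference chain with the corresponding $F$. The two chains have the same rates outside $S$, so the ratio of path densities is at most $e^{kt_1}$. Including the factor $3$ for even $r$, the total ratio is at most $e^{2k}$.
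\end{proof}

\subsection{Proofs of Key Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:fresh}]
Condition on $\theta$, $\sigma(0)$, $\Pi\Xi$ and the clocks. We may assume there are at most $n/10$ rings. Fix $t$ to be $0$ or a ring time. Let $\fS=\fS(U_t,\sigma(0))$, and let $P$ be the projection onto $\fS$-invariant tensors. It commutes with $\Pi$. Put $\Xi^\perp=\Xi-\Pi\Xi$.

All states examined by time $t$ are fixed by $\fS$, so $\sigma=\sigma(t)$ is a function of $P\Xi^\perp$. Given $P\Xi^\perp$, the variables $\zeta_i=\ip{\Xi^\perp}{\sigma_iA_i}$, $i\in U_t$, are jointly Gaussian and exchangeable. So, on an extended probability space, $\zeta_i=a_t+\varsigma_tg_i'$ with i.i.d.\ standard Gaussians $g_i'$ and a random $a_t$, which may depend on $g'$.

The transposition of $i$ and $j$ negates $\sigma_iA_i-\sigma_jA_j$, so $P$ annihilates this tensor. Hence
\[
2\varsigma_t^2=\|(1-\Pi)(\sigma_iA_i-\sigma_jA_j)\|^2.
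\]
This is at most $4p$, since $\|A_i\|^2\le p$. It is at least $2p-o(1)$, as one sees by keeping only tuples of distinct indices that contain exactly one of $i,j$; the range of $\Pi$ vanishes on them.

By \eqref{eq:trace}, w.h.p.\ $\sigma_iZ_i=\zeta_i+O(\sqrt{\log n/n})$ for all $i$. Averaging over $U_t$ and using \eqref{eq:l1} gives $|a_t|\le C$. Finally, the Dvoretzky--Kiefer--Wolfowitz inequality says that the empirical distribution function of $(g_i')_{i\in V}$ is uniformly within $\epsilon$ of $\Phi$, except with probability $2e^{-2|V|\epsilon^2}$. Take $\epsilon=\sqrt{\log n/|V|}$ and a union bound over $t$ and $V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clocks}]
The number of short rings has mean and variance $O(kg_0)$. The rest of (a) follows from Chernoff bounds, with a union bound over a time grid of mesh $n^{-2}$. Part (b) is Freedman's inequality with the same union bound, since $x_t$ makes jumps of size $2/k$ at total rate at most $k$.

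For (c), Lemma \ref{lem:fresh} gives, at all times, at least $c_2n$ unvisited coordinates of each parity with $\sigma_iZ_i<-2^p$. Until this fails, their rings form a counting process of intensity at least $c_2n$. So for large $C_0$, w.h.p.\ every $I$ contains at least $c_2n|I|/2$ such rings. The number of coordinates that first ring in $I$ and ring again by $t_1$ is binomial with mean at most $t_1n|I|$. For $t_1\le c_2/8$, it is w.h.p.\ at most $c_2n|I|/4$ for every $I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:revisit}]
Split $S\setminus U_t$ according to the time since the last ring. The coordinates for which this is at most $g_0$ number $O(\log n)=o(k\mu(x_t))$. Group the others into \emph{batches}. A batch $B$ consists of those of one parity for which this time lies in $(g,2g]$, where $g=2^jg_0\le t_1$. Thus $|B|\le2kg$. We show that
\begin{equation}\label{eq:batch}
\Big|\sum_{i\in B}\theta_i\sign h_i\Big|\le C\sqrt g\,k\mu(x_t).
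\end{equation}
Summing over batches then proves the lemma.

\textbf{Step 1. A family of query procedures.} Condition on $S$, the clocks and, for even $r$, the start. Given $t$, $B$ and an advice string with one bit per short ring, consider the following procedure. For odd $r$, query all $B_i$ and form the start. Simulate the run to time $t$, querying $A_i$ at each ring that is not short, and reading the new sign from the advice at each short ring. Finally query $A_i$ for all $i\in B$. With the correct advice, this reproduces the true run and the sum in \eqref{eq:batch}.

On pure noise the answers are independent of the signs of $\theta$. By Hoeffding's inequality, the sum then exceeds $3\sqrt{|B|K}$ in absolute value with probability at most $2e^{-9K/2}$. By Lemma \ref{lem:change}, in the true model it does so while $\cK\le K$ with probability at most $2e^{-K}$.

There are $n^{O(1)}$ choices of $t$, $B$ and advice. By \eqref{eq:start}, $k\mu(x_t)^2=\omega(\log n)$. So we may take a union bound over these choices and over dyadic $K=\omega(\log n)$. It remains to prove that, for the correct advice,
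\begin{equation}\label{eq:info}
\cK\le Ck\mu(x_t)^2 .
\end{equation}

\textbf{Step 2. A tensor that matches the queries.} We use \eqref{eq:dual} with $D=\Pi X_0+D'$. The tensor $D'$ will be supported on tuples of distinct indices, so it is orthogonal to all $B_i$. For each query $A_i$ it must return the target
\[
f=\ip{X_0-\Pi X_0}{A_i}=\theta_i\big(\mu_i-bn^{-(r-1)/4}\big).
\]

Split $U_t$ into $p-1$ blocks $V_l$ of size at least $n/(2p)$, and put $u_l=\sigma(0)|_{V_l}/|V_l|$. Then $\|u_l\|^2\le C/n$, and $\ip{u_l}\sigma=1$ for every examined state.

Let $O$ be the set of coordinates of the parity opposite to $B$ that ring exactly once in $[0,t]$ and flip. Each is queried exactly once. For an open interval $I\subseteq[0,t]$ with $|I|\ge g_0$, let $O_I$ consist of those that flip during $I$. By (R1), $\mu_i\le2^p$ throughout $[0,t]$, so Lemma \ref{lem:clocks}(c) gives $|O_I|\ge cn|I|$. Put $v_I=-\sigma(0)|_{O_I}/(2|O_I|)$. Then $\ip{v_I}{\sigma(s)}$ equals $-\frac12$ before $I$ and $\frac12$ after $I$, and $n\|v_I\|^2\le C/|I|$.

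Define
\[
D'=n^{(p-1)/2}\sum_{i\notin U_t}e_i\otimes(\alpha_iu_1+w_i)\otimes u_2\otimes\dots\otimes u_{p-1},
\]
where each $w_i$ is supported on $O$, and $w_i=0$ for $i\in O$. A query of coordinate $i$ at state $\sigma$ returns
\[
\ip{D'}{A_i}=\alpha_i+\ip{w_i}\sigma+\sum_jw_j(i)\sigma_j,
\]
and the last sum vanishes unless $i\in O$. We choose the coefficients in three steps.
\begin{itemize}
\item For $i\notin O\cup S$, all targets are zero. Take $\alpha_i=0$ and $w_i=0$.
\item For visited $i\in S\setminus O$, let the queries be at times $s_1<\dots<s_q$ with targets $f_1,\dots,f_q$. The \emph{gaps} $I_l=(s_l,s_{l+1})$ have length at least $g_0$. Take $\alpha_i=(f_1+f_q)/2$ and $w_i=\sum_l(f_{l+1}-f_l)v_{I_l}$. By telescoping, all $q$ targets are met.
\item For $i\in O$, choose $\alpha_i$ to meet its single target.
\end{itemize}
By Cauchy--Schwarz, $\sum_{i\in O}(\sum_j|w_j(i)|)^2\le n\sum_j\|w_j\|^2$. The vectors $v_{I_l}$ of one coordinate have disjoint supports. Writing $\Delta_If$ for the change of target across a gap $I$, we get
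\begin{equation}\label{eq:energy}
\|D'\|^2\le C\sum_i\big(\alpha_i^2+n\|w_i\|^2\big)\le C\sum_{\text{queries}}f^2+C\sum_{\text{gaps }I}\frac{(\Delta_If)^2}{|I|}.
\end{equation}

\textbf{Step 3. Bounding the norm.} By \eqref{eq:start}, $\|\Pi X_0\|^2=kb^2\le Ck\mu(x_t)^2$, and a target at time $s$ has $|f|\le C\mu(x_s)$. The final queries to $B$ end gaps of length at least $g$. So they contribute at most $C|B|\mu(x_t)^2/g\le Ck\mu(x_t)^2$ to \eqref{eq:energy}.

Consider any other query to $S$, at a time $s'$ with $x_{s'}\in[y,2y]$, and let $I=(s,s')$ be the gap it ends, if any. By \eqref{eq:drift}, (R1) and Lemma \ref{lem:clocks}(b),
\[
|x_{s'}-x_s|+4/k\le C\min\{y,\mu(y)|I|\}+C\sqrt{|I|\log n/k}\le C\sqrt{y\mu(y)|I|}.
\]
The last step uses $\log n/k\le y\mu(y)$, from \eqref{eq:start}. Since $\mu$ is $C\mu(y)/y$-Lipschitz on $[0,5y]$, we obtain $(\Delta_If)^2/|I|\le C\mu(y)^3/y$. The same bound holds for $f^2$, because $\mu(y)\ge y$.

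By (R2) and Lemma \ref{lem:clocks}(a), there are at most $Cky/\mu(y)$ such queries. Together they contribute at most $Ck\mu(y)^2$. Summing over $y=2^jx_0/2\le2x_t$ gives \eqref{eq:info}.
\end{proof}

\section{Proof of Theorem \ref{thm:even}: Independent Random Thresholds}

We keep the notation of Section \ref{sec:plain} with $p=2$, but do not condition on the sign of $x_0$. Condition on a noise $W$ that satisfies \eqref{eq:l1}, an event that does not involve $\theta$. Put $z_i=Z_i/\tau$ and $w_i=\min\{|z_i|,1\}$, so that $\sum_iw_i\le Cn/\tau$. A ring of $i$ sets
\[
\sigma_i=\sign(z_i+\xi),\qquad\xi\sim\cN(\delta,1),\qquad\delta=2\theta_i(\ell-\theta_i\sigma_i)/k.
\]
Let $\QQ$ be the law of a repetition in which every $\xi$ is standard Gaussian. Under $\QQ$ the trajectory is independent of $\theta$. Lemma \ref{lem:change} applies with $\theta$, $W$, the start and the clocks as side information. Write $\cK_t$ for the information at time $t$.

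Since $|\psi'|,|\psi''|\le1$ and $\psi'\ge0$, we have $|\psi(a+z)-\psi(a)-\psi(z)|\le|a|\min\{|z|,1\}$. So whenever $|x|\le2y$, the drift of $x$ differs from $\psi(2x)-x$ by at most $(\mathrm{Err}_y+2)/k$, where
\[
\mathrm{Err}_y=\Big|\sum_i\theta_i\psi(z_i)\Big|+4y\sum_{i\in S}w_i .
\]

\begin{lem}\label{lem:err}
If $\tau$ is large, then for every $y\in(0,1]$ and every integer $j\ge0$,
\[
\PP\Big(\int_j^{j+1}\mathrm{Err}_y(t)\,\mathbf 1\{\cK_t\le100ky^2\}\,dt\ge\frac{ky}{1000}\Big)\le2e^{-400ky^2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $\kappa=\sqrt{\log\log n}$. By the Berry--Esseen theorem, each start has $x_0\ge\kappa/\sqrt k$ with probability at least $(\log n)^{-2/3}$. So w.h.p.\ some repetition has such a start, and we follow the first one.

By a union bound, w.h.p.\ the event in Lemma \ref{lem:err} fails for all repetitions, all $j$, and all dyadic $y\in[1.3^j\kappa/\sqrt k,1]$. Also, w.h.p.\ every unit interval $[j,j+1]$ contains at most $2k$ rings of $S$.

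We prove by induction that, until $x_j>1/4$,
\begin{equation}\label{eq:growth}
0\le x_t\le2x_j\ \text{ on }[j,j+1],\qquad x_{j+1}\ge1.3x_j.
\end{equation}
Stop the process if it leaves $[0,2x_j]$, and take the dyadic $y$ with $y/2<x_j\le y$. Before stopping,
\[
\cK_t\le2k\sum_{j'\le j}(4x_{j'}+2/k)^2\le100ky^2.
\]
So the integrated drift error is at most $0.003x_j$. By Doob's inequality, the martingale part stays below $0.005x_j$, except with conditional probability $C/(kx_j^2)$. These probabilities sum to $O(\kappa^{-2})$.

On $[0,\frac12]$ we have $0.36x\le\psi(2x)-x\le0.6x$. Gr\"onwall's inequality gives $0.99x_j\le x_t\le1.01e^{0.6}x_j<2x_j$, so the process is not stopped. Then $x_{j+1}\ge1.36\cdot0.99x_j$, which proves \eqref{eq:growth}.

Hence some integer $j\le\lceil2\log n\rceil$ has $x_j>1/4$ and $\cK_j\le100k$. At this time at least $5k/8$ coordinates of $S$ are correct. By Lemma \ref{lem:change}, w.h.p.\ the likelihood ratio is at most $e^{200k}$ for every repetition and integer time with information at most $100k$. There are $O(\log^2n)$ repetitions and times. So, on an event of probability $1-o(1)$, the joint law of $\theta$, $W$ and the selected state is at most $e^{201k}$ times the average of the corresponding laws under $\QQ$, where we now let $W$ be random.

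Under each of these laws, $(W,\sigma)$ is independent of $\theta$ and invariant under signed permutations. So the selected state is $(n,\frac18,201)$-hidden, with $\cP=[n]$ and $W''=0$. By Proposition \ref{prop:basin}, the run from it outputs $\theta$. Lemma \ref{lem:MLE} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:err}]
Let $M=10^6$. Work under $\QQ$, given the trajectory. Average over the signs of $\theta$, using $|\psi(z_i)|\le w_i$, and then over its support, using Maclaurin's inequality. For large $\tau$,
\[
\EE\,e^{My\,\mathrm{Err}_y}\le2\,\EE\prod_{i\in S}\cosh(Myw_i)e^{4My^2w_i}\le2\Big(1+\frac{Cy^2}n\sum_iw_i\Big)^k\le2e^{ky^2}.
\]
By Jensen's inequality in $t$ and Markov's inequality, the event has $\QQ$-probability at most $2e^{-999ky^2}$. It is determined by the last ring with $\cK\le100ky^2$. This is a stopping time, because each $\delta$ is known before the corresponding $\xi$. Apply Lemma \ref{lem:change} with $K=100ky^2$.
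\end{proof}

\section{Deferred Material}

The following standard fact lets us select among several runs.

\begin{lem}\label{lem:MLE}
If $\lambda\ge C\sqrt{k\log n}$, then w.h.p.\ $\theta$ is the unique maximizer of $\ip Y{\sigma^{\otimes r}}$ over $\widehat\Theta_k$, up to sign when $r$ is even.
\end{lem}

\begin{proof}
Let $\sigma\in\widehat\Theta_k\setminus\{\theta\}$, and assume $\ell\ge0$ if $r$ is even. Since $d\le2\min\{k,k-\ell\}$, we have $k^r-\ell^r\ge k^{r-1}d/2$. The variable $\ip Y{\theta^{\otimes r}-\sigma^{\otimes r}}$ is Gaussian, with mean $\lambda k^{-r/2}(k^r-\ell^r)$ and variance $2(k^r-\ell^r)$. So it is nonpositive with probability at most $e^{-\lambda^2d/(8k)}$. There are at most $(2n)^d$ vectors at distance $d$, and a union bound concludes.
\end{proof}

\end{document}
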